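\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\p}{\partial}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\title{On the Absence of Flat Bands in Open Periodic Waveguides}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider acoustic and electromagnetic waves in a medium which is periodic in some directions and becomes homogeneous, at an exponential rate, in the others. We prove that the nonzero spectrum is purely absolutely continuous. The medium may be anisotropic and discontinuous, and no symmetry or smallness is assumed. This was known for regular isotropic media which become homogeneous faster than any exponential. The proof shows that the modes of a flat band decay superexponentially away from the guide, and then applies a Carleman inequality. We also prove absolute continuity for periodic fractional Schr\"odinger operators whose potential is merely form bounded with relative bound less than one.
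\end{abstract}

\maketitle

\section{Introduction}

This article concerns the spectral type of the acoustic operator and of the Maxwell operator,
\begin{equation}\label{eq:ops}
L=-\rho^{-1}\nabla\cdot A\nabla \ \mbox{ in } \R^d,\qquad
\mathcal M(E,H)=(i\varepsilon^{-1}\curl H,\,-i\mu^{-1}\curl E)\ \mbox{ in } \R^3 .
\end{equation}
The function $\rho$ and the real symmetric matrices $A,\varepsilon,\mu$ are measurable, bounded and uniformly positive. We write points as $(x,y)\in\R^n\times\R^m$ with $n,m\geq1$ and assume throughout that, for some $\delta>0$,
\begin{equation}\label{eq:open}
|\rho-1|+|A-I|\leq Ce^{-\delta|y|},\quad\mbox{respectively}\quad|\varepsilon-I|+|\mu-I|\leq Ce^{-\delta|y|}.
\end{equation}
If the coefficients are also periodic in $x$ with respect to a lattice $\Gamma\subset\R^n$, we speak of an \emph{open periodic waveguide}. Photonic crystal membranes and periodically modulated fibres are examples. Such structures carry guided Bloch waves. The question is whether the frequency of one of these waves can be independent of the quasimomentum. Such a \emph{flat band} would be an eigenvalue of \eqref{eq:ops}, and the corresponding waves would not travel along the guide.

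For periodic Schr\"odinger operators, flat bands were excluded by Thomas \cite{Th73}, who sent the quasimomentum to complex infinity. His method has great difficulty with variable leading coefficients. For fully periodic second order operators, absolute continuity is the content of \cite[Conjecture 6.13]{Ku16}. It is known in the plane (see \cite{SS03}), under a reflection symmetry \cite{Fri02}, and for generic coefficients \cite{Gen26}.

For open waveguides the main results are due to Filonov and Klopp. They proved absolute continuity for Schr\"odinger operators and scalar metrics \cite{FK04} and for the isotropic Maxwell operator \cite{FK05}. Their leading coefficients are twice differentiable, and their perturbations decay faster than any exponential. Recently, Black, Damanik, Kuchment, Malinovitch and Young \cite{BDK26} treated potentials supported near a subspace by means of Dirichlet-to-Neumann maps and deduced ballistic transport. Related results concern periodic Robin conditions \cite{Fra06} and line defects in planar crystals \cite{HR14}. All of these works use Thomas' method for an operator which can be reduced to one with constant principal part. They leave open the general anisotropic case, and also the Maxwell operator of a dielectric membrane with holes. Here we settle the problem for these media.

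\subsection{Open waveguides}

We call $A$, respectively $(\varepsilon,\mu)$, the leading coefficients. We say that they are \emph{of good class} if $A$ is Lipschitz, respectively if $\varepsilon,\mu$ are $C^2$. A medium is \emph{regular} if the following two conditions hold.
\begin{itemize}
\item[(R1)] For large $|y|$ the leading coefficients are of good class, and $|\nabla A|$, respectively $\sum_{j=1,2}(|\nabla^j\varepsilon|+|\nabla^j\mu|)$, is $O(e^{-\delta|y|})$.
\item[(R2)] There are disjoint connected open sets $\Omega_j$ covering the space up to a null set. On each of them the leading coefficients agree with globally defined, uniformly positive coefficients of good class. Any two of the $\Omega_j$ are joined by a finite chain of neighbours. Here two sets are neighbours if some open ball meets both and is covered by them up to a null set.
\end{itemize}
Thus jumps of any size are permitted, and $\rho$ need only be measurable.

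\begin{thm}\label{thm:main}
For a regular open periodic waveguide, the spectrum of $L$ is purely absolutely continuous. The same is true for $\mathcal M$ on the orthogonal complement of its kernel.
\end{thm}

For $d\geq3$ the Lipschitz condition cannot be replaced by a H\"older condition. Indeed, Filonov \cite{Fi01} constructed a compactly supported eigenfunction for a matrix $A\in\bigcap_{\alpha<1}C^{0,\alpha}$, and his example can be repeated periodically in $x$. The next result shows that, for a guide of finite thickness, a failure of unique continuation is the only possible source of singular spectrum away from zero.

\begin{thm}\label{thm:rough}
For every open periodic waveguide, regular or not, $L$ and $\mathcal M$ have no singular continuous spectrum. If the left hand side of \eqref{eq:open} vanishes for $|y|>R$, then every eigenfunction with nonzero eigenvalue vanishes for $|y|>R$.
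\end{thm}

This applies to sound-hard diffraction gratings (see \cite{Wi84}) in every dimension.

\begin{cor}\label{cor:grating}
If $g:\R^n\to\R$ is Lipschitz and $\Gamma$-periodic, then the Neumann Laplacian in $\{y>g(x)\}$ has purely absolutely continuous spectrum.
\end{cor}

Our strategy has a parallel in the work of R\"uland and Wang on the fractional Landis conjecture \cite{RW19}. They regard their equation as a boundary condition for a free equation in one more variable \cite{CS07}. They show that decay on the boundary forces superexponential decay in the bulk, and they apply a Carleman inequality there. In the first of these steps the potential enters only through its size. An open waveguide has this structure from the outset: the guide is the boundary and its surroundings are the bulk. The direct counterpart of their result is the following Landis-type theorem, which needs no periodicity.

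\begin{thm}\label{thm:landis}
Consider a regular medium satisfying \eqref{eq:open}. Let $u\in L^2$ solve $Lu=\lambda^2u$ or $\mathcal Mu=\lambda u$ with $\lambda\in\R\setminus\{0\}$. If $e^{a|x|-\delta|y|/2}u\in L^2$ for some $a>0$, then $u\equiv0$.
\end{thm}

For a flat band no such decay along the guide is given. Periodicity supplies its Fourier counterpart, analyticity in the quasimomentum $k$, but only between the thresholds at which a Fourier mode starts to radiate. The new step is to continue a flat band through these thresholds at fixed frequency. Every evanescent Fourier mode becomes radiating when $k$ is moved far enough, and conservation of flux then forces its amplitude to vanish. This gives superexponential decay in the bulk for arbitrary bounded coefficients. Since $k$ stays close to $\R^n$, no estimate of Thomas' type is needed. The argument relies on radiation, so it says nothing about closed waveguides, fully periodic media, or negative energies of Schr\"odinger operators.

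\subsection{Fractional Schr\"odinger operators}

In the Caffarelli--Silvestre half-space no mode radiates. However, each threshold now belongs to a single mode, and this can be used in place of the flux.

\begin{thm}\label{thm:frac}
Let $n\geq1$, $s\in(0,1)$ and $M\geq0$. Let $V\in L^1_{loc}(\R^n)$ be real and $\Gamma$-periodic, and assume that for some $\kappa<1$
\begin{equation}\label{eq:form}
\int|V||w|^2\leq\kappa\|(-\Delta)^{s/2}w\|_{L^2}^2+C\|w\|_{L^2}^2\quad\mbox{for all } w\in H^s(\R^n).
\end{equation}
Then the form sum $(-\Delta+M^2)^s+V$ has purely absolutely continuous spectrum.
\end{thm}

For bounded $V$, Thomas' argument applies with little change. For $s=1/2$ and $M>0$ the problem is closely related to the Robin problem of \cite{Fra06}, which is treated there under integrability conditions. Theorem \ref{thm:frac} assumes only the standard condition under which the form sum is defined. It covers the relativistic crystal $\sqrt{-\Delta+M^2}+V$ in $\R^3$ with isolated Coulomb singularities of any subcritical strength $Z<2/\pi$. The use of the branch point of the symbol goes back to the antilocality theorem of Segal and Goodman \cite{SG65}.

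\subsection{Organization of the article}

Section \ref{sec:aux} shows that the modes of a flat band decay superexponentially in the bulk. Section \ref{sec:carl} contains the Carleman inequality. Theorems \ref{thm:main}--\ref{thm:landis} are proved in Section \ref{sec:proofs}, and Theorem \ref{thm:frac} in Section \ref{sec:frac}.

\section{Auxiliary Results}\label{sec:aux}

\subsection{A first order formulation}

We treat both operators at once. In the acoustic case and in the Maxwell case we set, respectively,
\begin{align*}
P(\zeta)(p,v)&=(\zeta\cdot v,\ \zeta p),&\cE&=\operatorname{diag}(\rho,A^{-1}),\\
P(\zeta)(E,H)&=(-\zeta\times H,\ \zeta\times E),&\cE&=\operatorname{diag}(\varepsilon,\mu).
\end{align*}
The matrix $P(\zeta)$ is Hermitian for real $\zeta$, and $P(\zeta)^3=\zeta^2P(\zeta)$, where $\zeta^2=\sum_j\zeta_j^2$. With $D=-i\nabla$, the operator $\cH=\cE^{-1}P(D)$ is self-adjoint on its maximal domain in $L^2$ with weight $\cE$. In the Maxwell case $\cH=\mathcal M$. In the acoustic case $L$ is a direct summand of $\cH^2$ with trivial kernel, and an eigenfunction $p$ of $L$ with eigenvalue $\lambda^2$ gives the eigenfunction $(p,\lambda^{-1}ADp)$ of $\cH$. It therefore suffices to study $\cH$. Replacing $P$ by $-P$ if necessary, we only consider $\lambda>0$.

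Put $W=\cE-I$, so that $|W|\leq Ce^{-\delta|y|}$, and put $Q=P^2+\lambda P$. Then
\begin{equation}\label{eq:alg}
Q(\zeta)(P(\zeta)-\lambda)=(\zeta^2-\lambda^2)P(\zeta).
\end{equation}
Hence every solution of $P(D)u=\lambda\cE u$ satisfies
\begin{equation}\label{eq:helm}
(-\Delta-\lambda^2)\,\cE u=Q(D)\,Wu .
\end{equation}
On the real sphere $|\zeta|=\lambda$ the eigenvalues of $P(\zeta)$ lie in $\{0,\pm\lambda\}$, so $Q(\zeta)\geq0$ there.

For the rest of this section the medium is periodic. Let $\mathcal C=(\R^n/\Gamma)\times\R^m$ and let $\Gamma^*$ be the dual lattice. A subscript $k$ indicates that $D_x$ is replaced by $D_x+k$. By Floquet theory \cite{Ku93,RS78}, $\cH$ is the direct integral over $k\in\R^n/\Gamma^*$ of the operators $\cH(k)=\cE^{-1}P_k$ on $\mathcal C$. We write
\[
N(k)=\ker(\cH(k)-\lambda),\qquad X_b=\{f:\ e^{b|y|}f\in L^2(\mathcal C)\},\qquad X=X_{-\delta/2}.
\]
The space $X_b^j$ consists of the functions whose derivatives up to order $j$ lie in $X_b$. Note that $W$ maps $X_b$ to $X_{b+\delta}$. We expand $f=\sum_{l\in\Gamma^*}f_l(y)e^{il\cdot x}$ and denote the Fourier transform of $f_l$ by $\hat f_l(\eta)$.

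We use the following standard facts on analytic families of Fredholm operators of index zero \cite{ZKKP75,Ku93}. They follow from the local reduction to a square matrix by a Schur complement.
\begin{itemize}
\item[(F1)] Locally, the operator fails to be invertible exactly on the zero set of one analytic function.
\item[(F2)] On a connected open set of parameters, the dimension of the kernel equals its minimum outside a closed analytic subset of measure zero.
\item[(F3)] For one complex parameter this subset is discrete. The kernels extend across it to a holomorphic subbundle, whose fibres are everywhere contained in the kernels. We call it the \emph{generic kernel}.
\end{itemize}

\subsection{Extension from the guide to the bulk}

For $l\in\Gamma^*$ let $\beta_l$ be a root of
\[
\beta_l^2=\lambda^2-(k+l)^2 .
\]
For real $k$, the mode $l$ is \emph{open} if $|k+l|<\lambda$ and \emph{closed} if $|k+l|>\lambda$. Its \emph{physical} root lies in $(0,\infty)$ in the first case and in $i(0,\infty)$ in the second. The union of the spheres $\{|k+l|=\lambda\}$ is the threshold set $\cT=\cT_\lambda$.

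For $\im\beta>0$, the operator $G(\beta)=(-\Delta_y-\beta^2)^{-1}$ is the convolution with
\[
\frac i4\Big(\frac{\beta}{2\pi|y|}\Big)^{\frac m2-1}H^{(1)}_{\frac m2-1}(\beta|y|).
\]
This fundamental solution continues holomorphically to $\mathcal D=\{\im\beta>-\delta/4\}\setminus(-\infty,0]$. Locally uniformly in $\mathcal D$, it is $O(e^{b|y|})$ at infinity for some $b<\delta/4$. By Young's inequality and elliptic regularity, $G(\beta)$ is holomorphic on $\mathcal D$ as an operator from $L^2$ with weight $e^{\delta|y|/4}$ to $H^2$ with weight $e^{-\delta|y|/4}$.

From now on $(k,\lambda)$ is real or nearly real, and all roots $\beta_l$ are taken in $\mathcal D$. For large $l$ this forces $\im\beta_l\sim|l|$, and $G(\beta_l)$ is a Fourier multiplier of size $O((|l|^2+|\eta|^2)^{-1})$. Hence
\[
\cG=\bigoplus_lG(\beta_l):X_{\delta/4}\to X^2_{-\delta/4}
\]
is bounded, and it depends holomorphically on the parameters whenever the roots do. By \eqref{eq:alg}, $\lambda^{-1}(Q_k\cG-I)$ is a right inverse of $P_k-\lambda$. We define
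\[
T=I+W-Q_k\cG W:\ X\to X .
\]
Thus $Tu=0$ implies $P_ku=\lambda\cE u$. We write $T(k)$ or $T(k,\lambda)$ when the physical roots, or their local continuations, are used.

\begin{lem}\label{lem:fred}
$T$ is a Fredholm operator of index zero.
\end{lem}

\begin{proof}
Let $\cG_1=(1-\Delta_k)^{-1}$ and $\Pi=I-P_k^2\cG_1$. Then
\[
T=I+\Pi W-KW,\qquad K=\lambda P_k\cG+P_k^2(\cG-\cG_1).
\]
Since $(1-\Delta_k)(\cG-\cG_1)=(1+\lambda^2)\cG$, elliptic regularity shows that $K$ maps $X_{\delta/4}$ to $X^1_{-\delta/4}$. The latter space embeds compactly into $X$, so $KW$ is compact.

For real $k$ we have $0\leq\Pi\leq I$ on $X_0$. Therefore
\[
I+\Pi^{1/2}W\Pi^{1/2}=(I-\Pi)+\Pi^{1/2}\cE\,\Pi^{1/2}\geq c>0,
\]
and $I+\Pi W$ is invertible on $X_0$. This persists for nearly real $k$. As $\Pi W$ maps $X$ into $X_0$, the operator $I+\Pi W$ is also invertible on $X$.
\end{proof}

For $f\in X_B$ and $|\im\beta_l|<B$ we define the \emph{amplitude} of the mode $l$ by
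\[
a_l(f)(\omega)=Q(k+l,\beta_l\omega)\,\hat f_l(\beta_l\omega),\qquad\omega\in S^{m-1}.
\]
The condition $a_l(f)=0$ does not depend on the sign of $\beta_l$. The next lemma turns vanishing amplitudes into decay. Division arguments of this kind are familiar from Rellich-type theorems \cite{Ho73,KV00,Ve14}.

\begin{lem}\label{lem:div}
Let $B>\delta/4$.
\begin{itemize}
\item[(a)] Let $f\in X_B$, $|\im\beta_l|<B$ and $a_l(f)=0$. Then $(Q_k\cG f)_l$ is the $L^2$ function with Fourier transform $Q(k+l,\eta)\hat f_l(\eta)/(\eta^2-\beta_l^2)$. In particular, it does not depend on the choice of the root.
\item[(b)] Let $k$, the roots and $f\in X_B$ depend holomorphically on $t$ near $t_0\in\C$. Assume that $a_l(f)=0$ near $t_0$ for every $l$ with $|\im\beta_l(t_0)|<B$. Then for each $b<B$ the function $Q_k\cG f$ is holomorphic near $t_0$ with values in $X_b$.
\end{itemize}
\end{lem}

\begin{proof}
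We prove (b). The same argument for a single mode and a single value of $t$ gives (a). We may assume $b>\delta/4$. Fix $B_1\in(b,B)$. For $t$ near $t_0$, every mode satisfies either $a_l(f)=0$ or $|\im\beta_l|>B_1$.

The function $F_l=Q(k+l,\eta)\hat f_l(\eta)$ is holomorphic in $(t,\eta)$ for $|\im\eta|<B_1$. We claim that it vanishes at the points of this tube where $\eta^2=\beta_l^2$. For $m=1$ this is the assumption. For $m\geq2$ such a point has the form $\eta=\beta_l(e_1\cos\vartheta+e_2\sin\vartheta)$, with real orthonormal vectors $e_1,e_2$ and $\vartheta\in\C$. On this curve
\[
2|\im\eta|^2=|\beta_l|^2\cosh(2\im\vartheta)-\re\beta_l^2 .
\]
So the tube corresponds to a strip around the real $\vartheta$-axis, which is empty if $|\im\beta_l|\geq B_1$. Otherwise $F_l$ vanishes for real $\vartheta$, and hence in the strip. This proves the claim.

As $\beta_l\neq0$, the gradient of $\eta^2-\beta_l^2$ does not vanish on its zero set. Hence $F_l/(\eta^2-\beta_l^2)$ is holomorphic in $(t,\eta)$. For large $|l|+|\eta|$ it is bounded by $C|\hat f_l(\eta)|$, because $Q$ has degree two. By the Paley--Wiener theorem these quotients define a function $w$ such that $e^{q\cdot y}w$ is holomorphic in $t$ with values in $L^2(\mathcal C)$, for every $q\in\R^m$ with $|q|<B_1$. Finitely many such $q$ control the norm of $X_b$. Finally, $(-\Delta_k-\lambda^2)w=Q_kf$. Since $b>\delta/4$, we may convolve this identity with the fundamental solutions and obtain $w=Q_k\cG f$.
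\end{proof}

\begin{lem}\label{lem:flux}
Let $k\in\R^n\setminus\cT$. Then $\ker T(k)=N(k)$. Moreover, $a_l(Wu)=0$ for all $u\in N(k)$ and all open modes $l$.
\end{lem}

\begin{proof}
Let $T(k)u=0$ and $f=Wu\in X_{\delta/2}$. The number $(Q_k\cG f,f)=(u,Wu)+\|f\|^2$ is real. For an open mode, $G(\beta_l)$ is the multiplier $(|\eta|^2-\beta_l^2-i0)^{-1}$. Taking imaginary parts, we get
\[
\sum_{l\ \mathrm{open}}\beta_l^{m-2}\int_{S^{m-1}}Q(k+l,\beta_l\omega)\hat f_l(\beta_l\omega)\cdot\overline{\hat f_l(\beta_l\omega)}\,d\omega=0 .
\]
The matrices in this sum are nonnegative, so $a_l(f)=0$ for all open $l$. By Lemma \ref{lem:div}(a), $u=Q_k\cG f-f$ lies in $X_0$. Thus $u\in N(k)$.

Conversely, let $u\in N(k)$ and $f=Wu$. By \eqref{eq:helm}, the quotient $Q\hat f_l/(|\eta|^2-\beta_l^2)$ is the Fourier transform of $(\cE u)_l\in L^2$. For an open mode, the smooth numerator must therefore vanish on $|\eta|=\beta_l$. Lemma \ref{lem:div}(a) gives $Q_k\cG f=\cE u$, that is, $T(k)u=0$.
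\end{proof}

\subsection{Crossing the thresholds}

Fix $\lambda>0$. A segment $k(t)=k_0+t(k_1-k_0)$, $0\leq t\leq1$, is \emph{admissible} if $k_0,k_1\in\R^n\setminus\cT$ and it is not tangent to any threshold sphere. Given $k_0\notin\cT$, almost every $k_1$ has this property. Let $t_1<\dots<t_J$ be the times at which the segment meets $\cT$. For small $h>0$ we consider the connected set
\[
\Sigma_h=\Big([0,1]\cup\bigcup_{j=1}^J\{|t-t_j|\leq h,\ \im t\geq0\}\Big)\setminus\{t_1,\dots,t_J\}.
\]

\begin{lem}\label{lem:cross}
For every admissible segment there are $h>0$ and a holomorphic bundle of subspaces $\cN(t)\subset X$, defined near $\Sigma_h$, with the following properties.
\begin{itemize}
\item[(a)] For real $t\in\Sigma_h$ we have $\cN(t)\subset N(k(t))$, with equality outside a countable set.
\item[(b)] Near each point of $\Sigma_h$ we have $\cN(t)\subset\ker T$ for some holomorphic choice of roots in $\mathcal D$.
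\end{itemize}
\end{lem}

\begin{proof}
The points $t_j$ divide $[0,1]$ into intervals $I_0,\dots,I_J$. Let $\cN_j$ be the generic kernel of $T(k(t))$ near $I_j$, and let $r_j$ be its rank. We have to connect $\cN_{j-1}$ with $\cN_j$.

Continue the physical roots from $I_{j-1}$ to the sector
\[
0<|t-t_j|<2h,\qquad-\pi/4<\arg(t-t_j)<5\pi/4 .
\]
There are three kinds of modes.
\begin{itemize}
\item If $\beta_l^2(t_j)\neq0$, then $\beta_l$ is holomorphic at $t_j$ and is physical on $I_j$.
\item If the mode opens at $t_j$, then $\beta_l^2$ has a simple zero, and $\arg\beta_l$ moves from $\pi/2$ to $0$. The root is again physical on $I_j$.
\item If the mode closes at $t_j$, then $\arg\beta_l$ moves from $0$ to $-\pi/2$. On $I_j$ we obtain the negative of the physical root.
\end{itemize}
For small $h$ all roots stay in $\mathcal D$. Let $\tilde T$ be the resulting family on the sector. Its generic kernel $\tilde\cN$ continues $\cN_{j-1}$.

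A mode which closes at $t_j$ is open on $I_{j-1}$. By Lemma \ref{lem:flux}, the map $u\mapsto a_l(Wu)$ vanishes on $\tilde\cN(t)$ for real $t<t_j$. By analyticity it vanishes on $\tilde\cN$ over the whole sector. Lemma \ref{lem:div}(a) now shows that the sign of this root is irrelevant: for real $t>t_j$ and $u\in\tilde\cN(t)$ we have $T(k(t))u=\tilde T(t)u=0$. Hence $r_j\geq r_{j-1}$. Reversing the segment gives $r_j=r_{j-1}$. Thus $\tilde\cN$ agrees with $\cN_j$ near the real points to the right of $t_j$, and the bundles fit together.
\end{proof}

By (F2) and Lemma \ref{lem:flux}, in each component of $\R^n\setminus\cT$ the function $\dim N(k)$ equals its minimum on an open set of full measure. Such open sets in two components can be joined by an admissible segment. By Lemma \ref{lem:cross}, the minimum is therefore the same in all components. We denote it by $r(\lambda)$, and we call $k\notin\cT$ \emph{generic} if $\dim N(k)=r(\lambda)$. On an admissible segment which starts at a generic point, $\cN$ has rank $r(\lambda)$. Hence all but countably many points of the segment are generic, and $\cN(t)=N(k(t))$ at each generic point.

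\subsection{A flat band decays in the bulk}

The following statement is an analogue of \cite[Proposition 2.2]{RW19}. It requires no regularity of the coefficients.

\begin{prop}\label{prop:decay}
If $k$ is generic, then $N(k)\subset X_b$ for every $b\in\R$.
\end{prop}

\begin{proof}
All segments in this proof are admissible and start at a generic point. Consider the following assertion.
\begin{itemize}
\item[$(D_b)$] For every segment and every $b'<b$ there is $h>0$ such that each germ of a holomorphic section of $\cN$ at a point of $\Sigma_h$ is holomorphic with values in $X_{b'}$.
\end{itemize}
It holds for $b=-\delta/2$ by construction. It suffices to show that $(D_b)$ implies $(D_{b+\delta})$ when $b\geq-\delta/2$. Note that $|\im\beta_l|$ is a continuous, single-valued function of $k\in\C^n$.

\medskip
\emph{Step 1: Vanishing of the amplitudes.} Let $k_0$ be generic and let $l$ satisfy $|\im\beta_l(k_0)|<B<b+\delta$. We show that $a_l(Wu)=0$ for all $u\in N(k_0)$.

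Choose a segment from $k_0$ to a point $k_1$ with $|k_1+l|<\lambda$. By convexity, for $t\in[0,1]$,
\[
|\im\beta_l(t)|=\big(|k(t)+l|^2-\lambda^2\big)_+^{1/2}\leq|\im\beta_l(0)|<B .
\]
Hence $|\im\beta_l|<B$ on $\Sigma_h$ for small $h$. We apply $(D_b)$ with $b'=B-\delta$. For each local holomorphic section $u(t)$ of $\cN$, the function $Wu(t)$ is then holomorphic in $X_B$. So $a_l(Wu(t))(\omega)$ is holomorphic in $t$.

It follows that the points of $\Sigma_h$ near which $a_l(W\cdot)$ vanishes on $\cN$ form an open and closed subset of $\Sigma_h$. This subset contains $t=1$ by Lemma \ref{lem:flux}, because the mode is open near $k_1$. As $\Sigma_h$ is connected, it also contains $t=0$.

\medskip
\emph{Step 2: Improvement of the decay.} Take any segment and any $b'<b+\delta$. Choose $B$ with $\max(b',\delta/4)<B<b+\delta$ which differs from all the numbers $|\im\beta_l(t_j)|$. Let $h$ be given by $(D_b)$ for the exponent $B-\delta$. We decrease $h$ so that each function $|\im\beta_l|-B$ has no zero on any of the half-discs. This concerns only finitely many $l$.

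Let $t_0\in\Sigma_h$ and $|\im\beta_l(t_0)|<B$. If $t_0$ is real, then $a_l(W\cdot)$ vanishes on $\cN$ near $t_0$, by Step 1 and the density of the generic points. If $t_0$ is not real, then $|\im\beta_l|<B$ on the whole half-disc containing $t_0$. The same conclusion then follows by continuation from its real points.

Every local section satisfies $u=Q_k\cG Wu-Wu$ by Lemma \ref{lem:cross}(b). Lemma \ref{lem:div}(b) with $f=Wu$ shows that $u$ is holomorphic near $t_0$ with values in $X_{b'}$. This is $(D_{b+\delta})$.
\end{proof}

\subsection{A lemma on null sets}

The passage from the absence of flat bands to absolute continuity is of a known type; compare \cite{FK04,FS06}. We use the following form.

\begin{lem}\label{lem:null}
Let $F(k,\lambda)$ be real analytic on an open box in $\R^n\times\R$. Let $Z\subset\R$ be a null set such that $F(\cdot,\lambda)\not\equiv0$ for $\lambda\in Z$. Then $\{k:\ F(k,\lambda)=0\mbox{ for some }\lambda\in Z\}$ is a null set.
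\end{lem}

\begin{proof}
Passing to $|F|^2$, we may assume that $F$ is real. At a zero $(k,\lambda)$ with $\lambda\in Z$ there are $\alpha$ and $j$ with $\p_k^\alpha F=0$ and $\p_{k_j}\p_k^\alpha F\neq0$. So these zeros are covered by countably many smooth graphs $k_j=\psi(k',\lambda)$, where $k'$ denotes the other coordinates. For each graph, the smooth map $(k',\lambda)\mapsto k$ sends the null set $\R^{n-1}\times Z$ to a null set.
\end{proof}

\section{A Carleman Inequality}\label{sec:carl}

Proposition \ref{prop:decay} gives every exponential rate of decay, but no particular faster rate. We therefore use the convex weight of linear growth $\phi=(1+|y|^2)^{1/2}$, as in \cite{FH82}. In this section, norms and supports are taken in $\R^d$. Everything also holds on $\mathcal C$ if the coefficients are periodic and the functions are of the form $e^{ik\cdot x}$ times a periodic function, with $k$ real. In that case all the integrands below are periodic.

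\begin{thm}\label{thm:carl}
Let $a$ be a real symmetric Lipschitz matrix with $|a-I|+|\nabla a|\leq Ce^{-\delta|y|}$ for large $|y|$, and let $\lambda\in\R$. There are $R_1,\tau_0,C>0$ such that
\begin{equation}\label{eq:carl}
\tau^3\|\phi^{-3/2}e^{\tau\phi}w\|^2+\tau\|\phi^{-3/2}e^{\tau\phi}\nabla w\|^2\leq C\|e^{\tau\phi}(\nabla\cdot a\nabla+\lambda^2)w\|^2
\end{equation}
for all $\tau\geq\tau_0$ and all $w\in H^2$ with compact support in $\{|y|>R_1\}$.
\end{thm}

\begin{proof}
Put $v=e^{\tau\phi}w$, $Y=a\nabla\phi$ and $q=\tau^2Y\cdot\nabla\phi+\lambda^2$. Define
\[
Sv=\nabla\cdot a\nabla v+qv,\qquad\mathcal Av=-2\tau Y\cdot\nabla v-\tau(\Delta\phi)v,\qquad
\mathcal R=\int e^{-\delta|y|}\big(\tau|\nabla v|^2+\tau^3|v|^2\big).
\]
Then
\[
e^{\tau\phi}(\nabla\cdot a\nabla+\lambda^2)w=Sv+\mathcal Av+\tau(\Delta\phi-\nabla\cdot Y)v,
\]
and the squared norm of the last term is at most $C\mathcal R$. Integration by parts gives
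\begin{align*}
\tau^{-1}\re(Sv,\mathcal Av)=\int\Big[&\,2\re\sum_{i,j,h}a_{ij}\,\p_iY_h\,\p_jv\,\overline{\p_hv}-(Y\cdot\nabla a)\nabla v\cdot\overline{\nabla v}\\
&+(\Delta\phi-\nabla\cdot Y)\big(a\nabla v\cdot\overline{\nabla v}-q|v|^2\big)+\Big(Y\cdot\nabla q-\tfrac12\nabla\cdot(a\nabla\Delta\phi)\Big)|v|^2\Big].
\end{align*}
Replacing $a$ by $I$, we obtain for $\tau\geq1+|\lambda|$
\[
\re(Sv,\mathcal Av)\geq\int\Big[2\tau\,\nabla^2\phi(\nabla v,\overline{\nabla v})+\Big(2\tau^3\nabla^2\phi(\nabla\phi,\nabla\phi)-\frac\tau2\Delta^2\phi\Big)|v|^2\Big]-C\mathcal R .
\]
Here $\nabla^2\phi\geq0$ and $|\Delta^2\phi|\leq C\phi^{-3}$. Moreover, $\nabla^2\phi(\nabla\phi,\nabla\phi)=|y|^2\phi^{-5}\geq\frac12\phi^{-3}$ for $|y|\geq1$. For large $\tau$ it follows that
\[
2\re(Sv,\mathcal Av)\geq\tau^3\|\phi^{-3/2}v\|^2-C\mathcal R .
\]
Next, pairing $Sv$ with $\tau\phi^{-3}v$ and integrating by parts yields
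\[
\tau\|\phi^{-3/2}\nabla v\|^2\leq C\|Sv\|^2+C\tau^3\|\phi^{-3/2}v\|^2 .
\]
Since $\|Sv+\mathcal Av\|^2\geq\|Sv\|^2+2\re(Sv,\mathcal Av)$, we arrive at
\[
\tau^3\|\phi^{-3/2}v\|^2+\tau\|\phi^{-3/2}\nabla v\|^2\leq C\|e^{\tau\phi}(\nabla\cdot a\nabla+\lambda^2)w\|^2+C\mathcal R .
\]
The constant does not depend on $R_1$, so the last term is absorbed for large $R_1$. The identity $e^{\tau\phi}\nabla w=\nabla v-\tau v\nabla\phi$ gives \eqref{eq:carl}.
\end{proof}

\begin{cor}\label{cor:uc}
Let $u$ solve $P(D)u=\lambda\cE u$ in $\R^d$ with $\lambda\in\R\setminus\{0\}$. Assume that $e^{b|y|}u\in L^2$ for all $b$, in one of the two settings above.
\begin{itemize}
\item[(a)] If $W=0$ for $|y|>R$, then $u=0$ for $|y|>R$.
\item[(b)] If the medium is regular, then $u\equiv0$.
\end{itemize}
\end{cor}

\begin{proof}
Condition (R1) holds in both cases.

\medskip
\emph{Step 1: Second order inequalities.} In the acoustic case $u=(p,\lambda^{-1}ADp)$ and $\nabla\cdot A\nabla p+\lambda^2\rho p=0$. We put $U=p$.

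In the Maxwell case we put $U=u=(E,H)$. Then $\curl E=i\lambda\mu H$ and $\curl H=-i\lambda\varepsilon E$, and hence $\nabla\cdot(\varepsilon E)=\nabla\cdot(\mu H)=0$. Let $c_{j\nu}=\p_jE_\nu-\p_\nu E_j$. Summing over repeated indices, we have for large $|y|$
\[
\nabla\cdot\varepsilon\nabla E_\nu=\p_h(\varepsilon_{hj}c_{j\nu})-\p_h\big((\p_\nu\varepsilon_{hj})E_j\big).
\]
Up to sign, the nonzero $c_{j\nu}$ are the components of $i\lambda\mu H$, and $\p_jc_{j\nu}=-i\lambda(\curl\mu H)_\nu$. So the right hand side equals $-\lambda^2E_\nu$ plus terms of order at most one in $U$ whose coefficients are $O(e^{-\delta|y|})$. The same holds for $H$.

In both cases, interior regularity (see \cite{Le86} for the Maxwell system) shows that for large $|y|$ we have $U\in H^2_{loc}$ and $e^{b|y|}\nabla U\in L^2$ for all $b$. There, each component satisfies
\[
|(\nabla\cdot a_\nu\nabla+\lambda^2)U_\nu|\leq Ce^{-\delta|y|}(|U|+|\nabla U|),\qquad a_\nu\in\{A,\varepsilon,\mu\}.
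\]

\medskip
\emph{Step 2: Vanishing in the bulk.} Let $\chi(y)$ be a cut-off supported in $|y|>R_1$ and equal to one for $|y|\geq R_1+1$. The decay of $U$ allows us to remove a second cut-off at infinity, so \eqref{eq:carl} holds for $w=\chi U_\nu$. We sum over $\nu$ and absorb the lower order terms for large $\tau$. This leaves
\[
\tau^3\|\phi^{-3/2}e^{\tau\phi}\chi U\|^2\leq C\exp\Big(2\tau\sqrt{1+(R_1+1)^2}\Big).
\]
Letting $\tau\to\infty$, we find that $u=0$ for $|y|>R_1+1$. In case (a), $u$ solves the Helmholtz equation for $|y|>R$ by \eqref{eq:helm}, and the claim follows by analyticity.

\medskip
\emph{Step 3: Back to the guide.} For coefficients of good class, a solution on a connected open set which vanishes on a nonempty open subset vanishes identically. See \cite[Section 17.2]{Ho85} for the scalar equation and \cite{Le86} for the Maxwell system. Hence $u=0$ on some $\Omega_i$.

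We cross the interfaces as in \cite{BCT12}. Let $\Omega_j$ be a neighbour of $\Omega_i$, and consider the ball from (R2). Since $u=0$ on $\Omega_i$, in this ball $u$ also solves the system with the globally defined leading coefficients belonging to $\Omega_j$. Thus $u$ vanishes in the ball, and hence on $\Omega_j$. By (R2), $u\equiv0$.
\end{proof}

\section{Proofs of Theorems \ref{thm:main}, \ref{thm:rough} and \ref{thm:landis}}\label{sec:proofs}

\subsection{Periodic waveguides}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:rough}]
By \cite[Theorem XIII.85]{RS78}, a number $\lambda>0$ is an eigenvalue of $\cH$ if and only if $N(k)\neq\{0\}$ on a set of positive measure. This means that $r(\lambda)\geq1$.

\medskip
\emph{Step 1: Eigenvalues.} Let $k$ be generic and $u\in N(k)$. By Proposition \ref{prop:decay}, Corollary \ref{cor:uc} applies to $e^{ik\cdot x}u$. If the medium is regular, we get $u=0$. Hence $r(\lambda)=0$, and $\lambda$ is not an eigenvalue. If $W=0$ for $|y|>R$, we get $u=0$ for $|y|>R$. The Floquet components of an eigenfunction of $\cH$ lie in $N(k)$ for almost every $k$, and almost every $k$ is generic. So the eigenfunction vanishes for $|y|>R$ as well.

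\medskip
\emph{Step 2: The fibres.} Suppose that $\lambda_0>0$, that $k\notin\cT_{\lambda_0}$ and that $T(k,\lambda_0)$ is invertible. For $\lambda$ near $\lambda_0$ with $\im\lambda>0$, all roots satisfy $\im\beta_l>0$. Hence $\lambda^{-1}(Q_k\cG-I)$ is the resolvent of $P_k$, and for $f\in X_{\delta/2}$
\[
(\cH(k)-\lambda)^{-1}f=\lambda^{-1}T(k,\lambda)^{-1}(Q_k\cG-I)\cE f .
\]
The right hand side is bounded in $X$ near $\lambda_0$, so its pairing with $\cE f$ is bounded too. As $X_{\delta/2}$ is dense in $X_0$, the spectrum of $\cH(k)$ is purely absolutely continuous near $\lambda_0$.

\medskip
\emph{Step 3: Conclusion.} Let $Z\subset(0,\infty)$ be a Borel null set containing no eigenvalue of $\cH$. Then $r(\lambda)=0$ for $\lambda\in Z$. We cover $\{(k,\lambda):k\notin\cT_\lambda\}$ by countably many boxes on which (F1) provides an analytic function $F$ for the family $T(k,\lambda)$. By Lemma \ref{lem:flux}, $F(\cdot,\lambda)\not\equiv0$ for $\lambda\in Z$. In addition, $\bigcup_{\lambda\in Z}\cT_\lambda$ is a null set, as one sees in polar coordinates.

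Lemma \ref{lem:null} now shows that, for almost every $k$, Step 2 applies to all $\lambda_0\in Z$. For these $k$ the spectral projection $1_Z(\cH(k))$ vanishes. Hence $1_Z(\cH)=0$. The same holds on $(-\infty,0)$. Since the set of eigenvalues is countable, $\cH$ has no singular continuous spectrum. Together with Step 1 this proves both theorems.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:grating}]
Choose $\chi\in C_0^\infty(\R)$ with $\chi(0)=1$ and $\|\chi'\|_\infty\|g\|_\infty\leq1/2$. The map $\Phi(x,y)=(x,y+\chi(y)g(x))$ is bi-Lipschitz from $\{y>0\}$ onto $\{y>g(x)\}$, and it is the identity for large $y$. Put $\rho=\det\Phi'$ and $A=\rho\,(\Phi')^{-1}(\Phi')^{-T}$, and extend this medium by reflection in $\{y=0\}$. The Neumann Laplacian is unitarily equivalent to the restriction of $L$ to even functions. By Theorem \ref{thm:rough} it has no singular continuous spectrum, and any eigenfunction vanishes for large $y$. An eigenfunction is real analytic in the connected set $\{y>g(x)\}$, so it must be zero.
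\end{proof}

\subsection{The Landis-type theorem}

\begin{proof}[Proof of Theorem \ref{thm:landis}]
In the acoustic case, Caccioppoli's inequality shows that the gradient satisfies the same weighted bound as the solution. So we may assume that $\cH u=\lambda u$ with $\lambda>0$. Suppose that for some $b\geq-\delta/2$
\begin{equation}\label{eq:ind}
e^{a'|x|+b'|y|}u\in L^2(\R^d)\quad\mbox{for all }a'<a,\ b'<b .
\end{equation}
For $b=-\delta/2$ this follows from the hypothesis. The function $F=Q\,\widehat{Wu}$ is then holomorphic in the tube $\{\zeta=(\xi,\eta):|\im\xi|<a,\ |\im\eta|<b+\delta\}$.

By \eqref{eq:helm}, $F/(\zeta^2-\lambda^2)=\widehat{\cE u}$ lies in $L^2(\R^d)$. Hence $F$ vanishes on the real sphere $|\zeta|=\lambda$. Every point of the tube with $\zeta^2=\lambda^2$ has the form $\lambda(e_1\cos\vartheta+e_2\sin\vartheta)$, with real orthonormal $e_1,e_2$ and purely imaginary $\vartheta$. This curve stays in the tube as $\vartheta$ moves to $0$ along the imaginary axis, and $F$ vanishes on it for real $\vartheta$. So $F$ vanishes at all such points.

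It follows that $F/(\zeta^2-\lambda^2)$ is holomorphic in the tube. For large $|\zeta|$ it is bounded by $C|\widehat{Wu}|$. The Paley--Wiener theorem gives \eqref{eq:ind} with $b+\delta$ in place of $b$. By induction $e^{b|y|}u\in L^2$ for all $b$, and Corollary \ref{cor:uc}(b) yields $u\equiv0$.
\end{proof}

\section{Proof of Theorem \ref{thm:frac}}\label{sec:frac}

Let $\mathbb T=\R^n/\Gamma$, and let $e_l$, $l\in\Gamma^*$, be the normalized exponentials. On the mode $l$, the Dirichlet-to-Neumann map of the extension problem acts as a constant multiple of
\[
\sigma_l(k)=\big((k+l)^2+M^2\big)^s .
\]
The Floquet fibres of $(-\Delta+M^2)^s+V-\lambda$ are given by
\[
T(k)=T(k,\lambda)=\sum_l\sigma_l(k)(\cdot,e_l)e_l+V-\lambda:\ H^s(\mathbb T)\to H^{-s}(\mathbb T).
\]
Inequality \eqref{eq:form} passes to almost every fibre, and by continuity to every fibre. In particular, the fibres have discrete spectrum. If the $\sigma_l(k)$ are replaced by any complex numbers $\sigma_l$ with $\sigma_l/|l|^{2s}\to1$, the resulting operator is a compact perturbation of a coercive one. It is thus Fredholm of index zero.

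\begin{proof}[Proof of Theorem \ref{thm:frac}]
Fix $\lambda\in\R$. The family $T(k)$ is analytic on $\R^n\setminus\Gamma^*$. This set is connected for $n\geq2$, and for $n=1$ its components are $\Gamma^*$-translates of one another. So $\dim\ker T(k)$ has a single generic value $r$. It suffices to prove $r=0$. Indeed, (F1) and Lemma \ref{lem:null} then show that any given null set misses the spectrum of almost every fibre.

\medskip
\emph{Step 1: Perturbations of rank one.} Let $k$ be real with $\dim\ker T(k)=r$, and let $c\in\C\setminus\{0\}$. We claim that
\begin{equation}\label{eq:rankone}
\dim\ker\big(T(k)+c(\cdot,e_l)e_l\big)\geq r\quad\mbox{implies}\quad e_l\perp\ker T(k).
\end{equation}
Suppose that $(e_l,u)\neq0$ for some $u\in\ker T(k)$, and let $T(k)w+c(w,e_l)e_l=0$. Pairing with $u$ and using the symmetry of $T(k)$, we get $(w,e_l)=0$, and hence $T(k)w=0$. So the perturbed kernel is $\ker T(k)\cap e_l^\perp$, which has dimension $r-1$. This proves \eqref{eq:rankone}.

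\medskip
\emph{Step 2: A loop around one threshold.} Assume that $(n,M,s)\neq(1,0,1/2)$. Choose a generic $k_0\notin\Gamma^*$ for which the numbers $|k_0+l|$ are pairwise distinct, and fix $l_0\in\Gamma^*$. Let $\theta$ be a unit vector, orthogonal to $k_0+l_0$ if $n\geq2$.

The two zeros of the polynomial $q_l(t)=(k_0+t\theta+l)^2+M^2$ are complex conjugates of modulus $(|k_0+l|^2+M^2)^{1/2}$. Thus the zeros of all the $q_l$ form a discrete set, and different $l$ have no zero in common. Let $t_*$ be a zero of $q_{l_0}$. Its multiplicity is $j=2$ if $n=1$ and $M=0$, and $j=1$ otherwise. In each case under consideration $e^{2\pi ijs}\neq1$.

Take a loop based at $t=0$ which avoids all the zeros, winds once around $t_*$, and has winding number zero around the others. We continue $T(k_0+t\theta)$ along it. For large $l$ the function $q_l^s$ stays on the principal branch, so we obtain a holomorphic Fredholm family. Its kernel has dimension $r$ for small real $t$. By (F2), it has dimension at least $r$ along the whole loop. At the end of the loop the operator is
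\[
T(k_0)+(e^{2\pi ijs}-1)\,\sigma_{l_0}(k_0)\,(\cdot,e_{l_0})e_{l_0}.
\]
By \eqref{eq:rankone}, $e_{l_0}\perp\ker T(k_0)$. As $l_0$ was arbitrary, $r=0$.

\medskip
\emph{Step 3: The case $n=1$, $M=0$, $s=1/2$.} Now $\sigma_l(k)=|k+l|$. Fix $l$, and let $I_-$ and $I_+$ be the components of $\R\setminus\Gamma^*$ to the left and to the right of $-l$. The restriction of $T$ to $I_+$ extends to an entire Fredholm family $\tilde T$, whose generic kernel has rank $r$. On $I_-$ we have
\[
\tilde T(k)=T(k)-2|k+l|(\cdot,e_l)e_l .
\]
For generic $k\in I_-$, \eqref{eq:rankone} gives $e_l\perp\ker T(k)$. Hence $\ker T(k)\subset\ker\tilde T(k)$, and generically both spaces have dimension $r$. So the generic kernel of $T$ on $I_-$ is the analytic continuation of the one on $I_+$. Since this holds for each $l$, these kernels form one analytic bundle over $\R$. Each $e_l$ is orthogonal to this bundle over an interval, and hence everywhere. Therefore $r=0$.
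\end{proof}

\end{document}
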